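# Optimal Feedback Thresholds for Opportunistic Beamforming: At Most Two Privileged Users

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper studies how to choose sum-rate maximizing feedback thresholds for $n$ identical mobile users when the average number of users feeding back is limited. Samarasinghe, Inaltekin and Evans gave sufficient conditions under which a common threshold is optimal. Here the problem is solved for the standard fading models, for every number of users, number of beams, feedback budget and SNR. Under Rayleigh and Nakagami fading, all users but at most one share a threshold, and the optimum is one of two explicit policies. Under Rician fading, at most two users are exceptional, two are sometimes needed, and a one-dimensional search finds the optimum. For all of these models, a single comparison decides whether the common threshold is optimal. For two users this test has a closed form, which proves a necessity conjecture of the above authors for the models in which it arose. For arbitrary fading distributions, the problem is shown to be NP-hard and to admit a fully polynomial approximation scheme.

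## I. INTRODUCTION

### A. Background and Motivation

In opportunistic beamforming, a base station (BS) transmits along orthonormal beams and gives each beam to the mobile user (MU) reporting the highest signal-to-interference-plus-noise ratio (SINR) on it [3], [4]. Reports consume uplink resources, so one limits their average number per beam to a budget $\lambda$.

Samarasinghe, Inaltekin and Evans [1] proved that threshold policies are optimal under this constraint. Choosing the $n$ thresholds is a non-convex problem. Their main results, [1, Theorems 5 and 6], are sufficient conditions for the sum-rate to be Schur-concave, in which case a common threshold is optimal. They also showed that a common threshold can be strictly suboptimal, even for identical MUs.

This leaves three questions. What is the optimal policy when the sufficient conditions fail? Exactly when is a common threshold optimal, and is the condition of [1, Theorem 5] necessary, as conjectured in [1, Section VI-B]? What happens under Rician and Nakagami fading with several beams?

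### B. Contributions

Call an MU *privileged* if its threshold is strictly below the largest threshold in use. We first bound the number of privileged MUs by a monotonicity property of the SINR distribution. The bound does not depend on $n$ or $\lambda$, and it is sharp. It equals one for Rayleigh and Nakagami fading and two for Rician fading.

We then solve the low-dimensional problem that remains. The key hypothesis is that $f^{-1/2}$ is convex, where $f$ is the SINR density. This holds for any number of beams when the beam gains have a smooth log-concave density. It yields a complete list of candidate optima and a necessary and sufficient test for the common threshold at each pair $(n,\lambda)$.

We also settle both natural readings of the conjecture in [1]. Read over all budgets at once, it holds for every fading distribution. Read for two MUs at a fixed budget, as in the numerical study that suggested it, it holds for Rayleigh, Nakagami and Rician fading but fails for general distributions.

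Finally, we show that the general problem is NP-hard, so some hypothesis on the distribution is unavoidable, and we give an efficient approximation algorithm that needs none.

Section II discusses earlier work, and Section III formulates the problem. Section IV states and proves the main results. Section V applies them to fading models, and Section VI concludes.

## II. RELATED WORK

Threshold feedback with a common threshold appears in [4], [5]. The optimization over unequal thresholds is studied in [1] and its conference precursor [2]. These papers certify the common threshold for Rayleigh fading with several beams, or with one beam and SNR at most 0 dB. They examine single-beam Rician and Nakagami fading numerically, and they find unequal optimal thresholds by exhaustive search for two MUs.

If the budget is replaced by a price per report, the problem becomes that of designing an efficient auction with participation costs. Stegeman [6] showed that such an auction may treat identical bidders unequally. Tan and Yilankaya [7] showed that a concave value distribution gives a unique cutoff equilibrium.

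The closest work in that literature is by Celik and Yilankaya [8]. They characterize when the optimal auction is symmetric for all costs through the monotonicity of the ratio of the (virtual) value to its distribution function. The equivalence of (a) and (d) in our Theorem 1 is the budgeted form of their criterion, and we claim no novelty for the criterion itself. They also restrict the possible asymmetries. In particular, for uniform values they obtain at most two cutoffs, the lower being used by a single bidder. The case $k=1$ of our Theorem 2 is a statement of this type. To our knowledge, the sharp bound for general $k$, the fixed-budget results of Theorem 3, the complexity results and the conclusions for fading channels are new.

We use several classical tools. Convexity of $f^{-1/2}$ says that the distribution function has nonpositive Schwarzian derivative, and Lemma 5 is an instance of the composition rule for that derivative [9]. Lemma 2 is the usual single-crossing inequality. Lemma 7 is a form of a theorem of Ball [10], which we derive from the Borell–Brascamp–Lieb theorem [11], [12].

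## III. SYSTEM MODEL AND PROBLEM FORMULATION

There are $n\ge2$ MUs, $M$ statistically identical beams and a budget $0<\lambda<n$. The SINRs on a given beam are i.i.d. across MUs. Their distribution function $F$ is continuous and strictly increasing on $[0,\infty)$, with $F(0)=0$ and $\mathsf E\log(1+\gamma)<\infty$.

By [1, Theorem 2], every beam symmetric decentralized policy can be replaced by a threshold policy with the same feedback load and at least the same sum-rate. So let MU $i$ report a beam when its SINR there is at least $\tau_i$. We describe a policy by its *silence probabilities* $x_i=F(\tau_i)$, and we put

$$Q(u)=\log\big(1+F^{-1}(u)\big),\qquad G_{\boldsymbol x}(u)=\prod_{i=1}^n\max(x_i,u),\qquad \bar x=1-\frac\lambda n .$$

The function $Q$ is continuous, strictly increasing and unbounded on $[0,1)$, with $Q(0)=0$. The rate on a beam is at most $Q(u)$ exactly when every MU is either silent or has SINR at most $F^{-1}(u)$. This event has probability $G_{\boldsymbol x}(u)$, so the sum-rate is

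$$R(\boldsymbol x)=M\int_0^1\big(1-G_{\boldsymbol x}(u)\big)\,dQ(u). \tag{1}$$

Maximizing $R$ is therefore the same as minimizing the loss per beam relative to full feedback:

$$\underset{\boldsymbol x\in[0,1]^n}{\text{minimize}}\quad L(\boldsymbol x)=\int_0^1\big(G_{\boldsymbol x}(u)-u^n\big)\,dQ(u)\qquad\text{subject to}\quad\sum_i x_i\ge n\bar x. \tag{2}$$

Policies that differ by a relabeling of the MUs are identified. For $0\le a\le b\le1$, let

$$U(a,b)=\int_a^b u\,dQ(u)-(b-a)Q(a).$$

The hypothesis of [1, Theorem 5] is equivalent to its worst case [1, (18)]. In our notation it says that $U(a,b)\ge0$ for all $a\le b$.

The policies that meet the budget with at most one privileged MU are

$$\boldsymbol x(s)=\big(\bar x-(n-1)s,\ \bar x+s,\dots,\bar x+s\big),\qquad 0\le s\le\bar s=\min\Big\{\frac{\bar x}{n-1},\,1-\bar x\Big\}.$$

We call $\boldsymbol x(0)$ the *homogeneous* policy. Put

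$$V(s)=U\big(\bar x-(n-1)s,\ \bar x+s\big).$$

Then $V(0)=0$. Also $V>0$ near $\bar s$, because $U(0,b)>0$ for $b>0$ and $U(a,b)\to\infty$ as $b\to1$, uniformly in $a\le\bar x$. Let $s^\star$ be the largest zero of $V$ in $[0,\bar s)$.

When $F$ has a positive continuous density $f$ on $(0,\infty)$, we write

$$q(u)=Q'(u)=\frac1{(1+\gamma)f(\gamma)},\qquad r(u)=u\,q(u),\qquad\text{where } u=F(\gamma).$$

*Definition 1:* $F$ is *regular* if $f$ is positive and twice continuously differentiable on $(0,\infty)$, and $f^{-1/2}$ is convex.

## IV. OPTIMAL THRESHOLD SELECTION PROBLEM

### A. Main Results

The first theorem treats all budgets at once and needs no further assumption on $F$.

*Theorem 1:* For each $n\ge2$, the following are equivalent.

- (a) $F(\gamma)/\log(1+\gamma)$ is nonincreasing, that is, $Q(u)/u$ is nondecreasing.
- (b) $U(a,b)\ge0$ for all $a\le b$.
- (c) $R$ is Schur-concave on $[0,1]^n$.
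- (d) The homogeneous policy is optimal for every $\lambda$.

The next two theorems describe the optimum whether or not these conditions hold.

*Theorem 2:* Let $f$ be positive and continuous, and let $k\ge1$ be an integer. Suppose that

$$\frac{F(\gamma)^k}{(1+\gamma)f(\gamma)}\quad\text{is strictly increasing in }\gamma. \tag{3}$$

Then, for all $n$ and $\lambda$, every optimal policy has at most $k$ privileged MUs. For every $k<n$, there are a budget and an $F$ satisfying (3) for which every optimal policy has exactly $k$.

*Theorem 3:* Let $F$ be regular.

- (a) The homogeneous policy is optimal if and only if $R(\boldsymbol x(0))\ge R(\boldsymbol x(s^\star))$. There is a critical budget $\lambda^\star(n)\in[0,n]$ such that this happens exactly when $\lambda\le\lambda^\star(n)$.
- (b) Every optimal policy is $\boldsymbol x(0)$, or $\boldsymbol x(s^\star)$, or of the form $(\alpha(y),y,b,\dots,b)$ with $\alpha(y)<y<b$. Here $\alpha(y)$ is the unique zero of $U(\cdot,y)$ in $(0,y)$, and $b$ is fixed by the budget. The third form does not occur if (3) holds with $k=1$.
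- (c) For $n=2$, the unique optimal policy is $\boldsymbol x(s^\star)$. It is homogeneous if and only if $V\ge0$ on $[0,\bar s)$, and this holds if and only if

$$(1+\tau)\log(1+\tau)\,f(\tau)\le1-\frac\lambda2,\qquad\text{where }\tau=F^{-1}\Big(1-\frac\lambda2\Big). \tag{4}$$

The condition $V\ge0$ in part (c) is the condition of [1, Theorem 5] at the given budget. Part (c) is thus the fixed-budget form of the conjecture.

The last theorem concerns arbitrary distributions.

*Theorem 4:*

- (a) For every $F$ and $0<\epsilon<1$, a feasible policy achieving at least $1-\epsilon$ times the optimal sum-rate can be found with $O(n^4/\epsilon^3)$ arithmetic operations and $O(n^2/\epsilon)$ evaluations of integrals $\int_0^y u^j\,dQ$.
- (b) Maximizing (1) exactly under the budget is NP-hard when the input $Q$ is a strictly increasing piecewise linear function on $[0,1]$ with rational data.

In part (b) the rate distribution is a histogram with bounded support, for which (1) remains valid. Theorem 4 is proved in Appendix C. The other theorems are proved below.

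### B. Rate as a Function of Silence Probabilities

Let $\Phi_{\boldsymbol x}(y)=\int_0^yG_{\boldsymbol x}\,dQ$.

*Lemma 1:*

- (i) $L$ is continuous on $[0,1]^n$. It is continuously differentiable on $(0,1)^n$, where $\partial_iL=\Phi_{\boldsymbol x}(x_i)/x_i$.
- (ii) An optimal policy exists. Every optimal $\boldsymbol x$ lies in $(0,1)^n$, meets the budget with equality, and satisfies $\Phi_{\boldsymbol x}(x_i)=\nu x_i$ for all $i$ and some $\nu>0$.
- (iii) If two coordinates of an optimal $\boldsymbol x$ equal $y$, and $Q$ is differentiable at $y$, then $yG_{\boldsymbol x}(y)Q'(y)\ge\Phi_{\boldsymbol x}(y)$.
- (iv) Let $c>0$. If $Q(u)/u$ is nondecreasing (respectively, strictly increasing) on $[c,1)$, then so is $\Phi_{\boldsymbol x}(u)/u$. In that case, moving two coordinates in $[c,1)$ toward each other, with their sum fixed, does not increase $L$. Neither does replacing several such coordinates by their average.

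*Proof:* See Appendix A. ∎

*Proof of Theorem 1:* Assume (a). For $0<a<b<1$,
$$\int_a^bu\,dQ\ge a\big(Q(b)-Q(a)\big)\ge(b-a)Q(a).$$
Taking limits at the endpoints gives (b). Lemma 1(iv) and continuity give (c), and (c) implies (d).

Conversely, let $Q$ be differentiable at $y$. Then $U(y-s,y+s)/(2s)\to yQ'(y)-Q(y)$ as $s\downarrow0$, so (b) implies $yQ'(y)\ge Q(y)$. Statement (d) implies the same inequality, by Lemma 1(iii) with $\bar x=y$. Since $\log Q$ is increasing, in either case
$$\log\frac{Q(z)}{Q(y)}\ge\int_y^z\frac{Q'(u)}{Q(u)}\,du\ge\log\frac zy\qquad(0<y<z<1).$$
This is (a). ∎

*Proof of Theorem 2:* Condition (3) says that $u^kq(u)$ is strictly increasing. Let $x_1\le\dots\le x_n$ be optimal, and suppose that $x_{k+1}<x_n$. By Lemma 1(ii), the function $\psi(y)=\Phi_{\boldsymbol x}(y)-\nu y$ vanishes at every $x_i$. On $[x_k,1)$,
$$\psi'(y)=y^kq(y)\prod_{j>k}\max(x_j,y)-\nu$$
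is strictly increasing, so $\psi$ is strictly convex there.

If $x_k<x_{k+1}$, then $\psi$ has three zeros in $[x_k,1)$, which is impossible. If $x_k=x_{k+1}$, then Lemma 1(iii) gives $\psi'(x_k)\ge0$. Hence $\psi(x_n)>0$, again a contradiction. Thus $x_{k+1}=x_n$.

For sharpness, let $k<n$, and suppose that an optimal policy has fewer than $k$ privileged MUs. Its largest coordinate $b$ is then shared by at least $n-k+1\ge2$ MUs. So $\Phi_{\boldsymbol x}(b)\ge b^{n-k+1}\int_0^bu^{k-1}\,dQ$, and Lemma 1(iii) gives

$$b^kq(b)\ge\int_0^bu^{k-1}q(u)\,du,\qquad\text{where}\quad\bar x\le b\le\frac{n\bar x}{n-k+1}. \tag{5}$$

Take $q(u)=(u+\epsilon)^{-k}(1-u)^{-1}$, which defines an admissible $F$ satisfying (3), and take $\bar x=1/n$. Then $b\le1/2$, so the left side of (5) is at most 2. The right side is at least $\int_0^{1/n}u^{k-1}(u+\epsilon)^{-k}du$, which diverges as $\epsilon\to0$. So (5) fails for small $\epsilon$. ∎

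### C. Reduction to One Privileged User

We next show that, to test the homogeneous policy, it is enough to compare it with the policies $\boldsymbol x(s)$. This is so even when the true optimum is not among them. We need two comparison lemmas.

*Lemma 2:* Let $\kappa$ be nondecreasing on $[0,c]$ and nonnegative on $[c,1)$, with $0\le\int\kappa\,dQ<\infty$. Then $\int\omega\kappa\,dQ\ge0$ for every bounded nondecreasing $\omega\ge0$.

*Proof:* Choose $u_0$ with $\kappa\le0$ on $(0,u_0)$ and $\kappa\ge0$ on $(u_0,1)$. Integrate the inequality $(\omega-\omega(u_0))\kappa\ge0$. ∎

*Lemma 3:* Let $Q(u)/u$ be nondecreasing on $[c,1)$. Let $\boldsymbol y,\boldsymbol z\in(0,1)^n$ satisfy $L(\boldsymbol y)\ge L(\boldsymbol z)$ and $\max\boldsymbol y\ge\max\boldsymbol z\ge c$. Add $\Delta/m$ to each of $m$ maximal coordinates of $\boldsymbol y$, and add $\Delta/m'$ to each of $m'\ge m$ maximal coordinates of $\boldsymbol z$, where $\Delta\ge0$ and all coordinates stay below 1. The resulting policies satisfy the same inequality between losses.

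*Proof:* Let $\boldsymbol y_\delta,\boldsymbol z_\delta$ be the policies obtained with $\delta\in[0,\Delta]$ in place of $\Delta$. Let $\beta\ge\beta'$ be their largest coordinates, and put $E(\delta)=L(\boldsymbol y_\delta)-L(\boldsymbol z_\delta)$. By Lemma 1(i) and (iv),
$$E'(\delta)=\frac{\Phi_{\boldsymbol y_\delta}(\beta)}{\beta}-\frac{\Phi_{\boldsymbol z_\delta}(\beta')}{\beta'}\ \ge\ \frac{\Phi_{\boldsymbol y_\delta}(\beta)-\Phi_{\boldsymbol z_\delta}(\beta)}{\beta}=\frac{E(\delta)}\beta .$$
The last equality holds because both functions $G$ equal $u^n$ on $[\beta,1]$. Since $E(0)\ge0$, Grönwall's inequality gives $E(\Delta)\ge0$. ∎

*Lemma 4:* Suppose that $Q(u)/u$ is nondecreasing on $[\bar x,1)$ and that $L(\boldsymbol x(s))\ge L(\boldsymbol x(0))$ for all $s$. Then $\boldsymbol x(0)$ is optimal.

*Proof:* Write $b^{[m]}$ for $m$ copies of $b$. By Lemma 1(ii) and (iv), we need only consider policies $(y_1,\dots,y_k,b^{[m]})\in(0,1)^n$ with mean $\bar x$ and $y_j<\bar x\le b$. We show by induction on $k$ that their loss is at least $L(\boldsymbol x(0))$. The case $k=0$ is trivial.

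For $k\ge1$, put $d=\bar x-y_1$ and $b_0=b-d/m$. The mean constraint gives $b_0\ge\bar x$. Averaging the last $n-1$ coordinates and using the hypothesis, we get
$$L\big(y_1,\bar x^{[k-1]},(\bar x+d/m)^{[m]}\big)\ge L\big(\bar x^{[n]}\big).$$
Lemma 3, with $m'=m$ and $\Delta=m(b_0-\bar x)$, turns this into
$$L\big(y_1,\bar x^{[k-1]},b^{[m]}\big)\ge L\big(\bar x^{[k]},b_0^{[m]}\big).$$
Equivalently, $\int\kappa\,dQ\ge0$ for
$$\kappa(u)=\max(\bar x,u)^{k-1}\Big[\max(y_1,u)\max(b,u)^m-\max(\bar x,u)\max(b_0,u)^m\Big].$$
This function is nondecreasing on $[0,\bar x]$ and nonnegative on $[\bar x,1)$. The weight $\omega(u)=\prod_{j=2}^k\big[\max(y_j,u)/\max(\bar x,u)\big]$ is nondecreasing. Lemma 2 therefore gives
$$L\big(y_1,y_2,\dots,y_k,b^{[m]}\big)\ge L\big(\bar x,y_2,\dots,y_k,b_0^{[m]}\big).$$
On the right, average $\bar x$ with the $m$ copies of $b_0$, and apply the induction hypothesis. ∎

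### D. Regular Distributions

*Lemma 5:* If $F$ is regular, then $\varphi=q^{-1/2}$ satisfies $\varphi''<0$ on $(0,1)$. Consequently:

- (i) $2qq''>3(q')^2$, and in particular $q$ is strictly convex.
- (ii) $uq'(u)>-2q(u)$, so (3) holds with $k=2$.
- (iii) If $r(y)\ge Q(y)$, then $r>Q$ on $(y,1)$, so $Q(u)/u$ is strictly increasing on $[y,1)$.

*Proof:* Let $h(v)=e^vf(e^v-1)$ be the density of $\log(1+\gamma)$, so that $q=1/h(Q)$. Put $\eta=(\log h)'$. Differentiation gives

$$q'=-\eta q^2,\qquad\varphi''=\tfrac12h^{-3/2}\big(\eta'-\tfrac12\eta^2\big), \tag{6}$$

where $h$, $\eta$ and $\eta'$ are evaluated at $v=Q(u)$.

Write $\ell=\log f$ and $w=1+\gamma=e^v$. Then $\eta=1+w\ell'$ and $\eta'=w\ell'+w^2\ell''$. Convexity of $f^{-1/2}$ means that $\ell''\le(\ell')^2/2$. Hence
$$\eta'\le(\eta-1)+\tfrac12(\eta-1)^2=\tfrac12(\eta^2-1),$$
and so $\varphi''<0$.

Statement (i) is a restatement of $\varphi''<0$. A positive strictly concave function on $(0,1)$ satisfies $u\varphi'<\varphi$, which is (ii). For (iii), the inequality $r(y)\ge Q(y)$ says that $q(y)$ is at least the mean of $q$ on $(0,y)$. Strict convexity then forces $q'(y)>0$. Thus $(r-Q)'=uq'>0$ on $[y,1)$. ∎

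*Lemma 6:* If $F$ is regular, then every minimizer of $s\mapsto L(\boldsymbol x(s))$ on $[0,\bar s]$ is $0$ or $s^\star$. If $n=2$, then $V$ is strictly convex.

*Proof:* Put $t=n-1$, $a=\bar x-ts$ and $b=\bar x+s$. For $\boldsymbol x=\boldsymbol x(s)$, we have $\Phi_{\boldsymbol x}(a)=ab^tQ(a)$ and $\Phi_{\boldsymbol x}(b)=b^t\big(aQ(a)+\int_a^bu\,dQ\big)$. Lemma 1(i) gives

$$\frac{d}{ds}L(\boldsymbol x(s))=t\,b^{t-1}V(s). \tag{7}$$

The derivatives of $V$ are

$$\begin{aligned}
V'&=r(b)-nQ(a)+t\,b\,q(a),\\
V''&=r'(b)+t(t+2)q(a)-t^2b\,q'(a),\\
V'''&=r''(b)-t^2(t+3)q'(a)+t^3b\,q''(a).
\end{aligned} \tag{8}$$

For $t=1$, this gives $V''=q(b)+3q(a)+b\big(q'(b)-q'(a)\big)$, which is positive because $q$ is convex.

For general $t$, we claim that $V'''>0$ at every zero of $V''$. First note that $r'(b)>-q(a)$. This is clear if $q'(b)\ge0$. Otherwise $q$ decreases on $[a,b]$, and Lemma 5(ii) gives $r'(b)>-q(b)\ge-q(a)$. So $V''>0$ whenever $q'(a)\le0$.

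At a zero of $V''$ we therefore have $q'(a)>0$. Then $q'(b)>0$, so $r'(b)>0$ and $r''(b)=2q'(b)+bq''(b)>0$. The equation $V''=0$ now gives $t\,b\,q'(a)>(t+2)q(a)$. By Lemma 5(i),
$$t^3b\,q''(a)>\tfrac32t^2q'(a)\cdot\frac{t\,b\,q'(a)}{q(a)}>\tfrac32t^2(t+2)\,q'(a)\ge t^2(t+3)\,q'(a).$$
This proves the claim. Hence $V''$ has at most one zero, and it is positive to the right of any point where it is nonnegative.

Let $s'>0$ be a minimizer. Since $V>0$ near $\bar s$, (7) shows that $s'<\bar s$ and $V(s')=0$. The function $V$ is not identically zero on $(0,s')$, and $L(\boldsymbol x(s'))\le L(\boldsymbol x(0))$. So $V$ attains a negative minimum over $[0,s']$ at an interior point $s_1$. There $V'=0$ and $V''\ge0$, so $V$ is strictly increasing on $[s_1,\bar s)$. Therefore $s'=s^\star$. ∎

*Proof of Theorem 3:* (a) The stated inequality is clearly necessary. If it holds, Lemma 6 gives $L(\boldsymbol x(s))\ge L(\boldsymbol x(0))$ for all $s$. By (7) and (8), this forces
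$$V'(0)=n\big(r(\bar x)-Q(\bar x)\big)\ge0.$$
By Lemma 5(iii), $Q(u)/u$ is increasing on $[\bar x,1)$. Lemma 4 now shows that $\boldsymbol x(0)$ is optimal.

Next, assume this optimality and consider a smaller budget, with mean $\bar x'>\bar x$. Let $(a,b',\dots,b')\in(0,1)^n$ have mean $\bar x'$, with $a\le b'$. We claim that its loss is at least that of $(\bar x',\dots,\bar x')$. If $a\ge\bar x$, this is Lemma 1(iv). If $a<\bar x$, apply Lemma 3 to $\boldsymbol x(0)$ and the policy $\boldsymbol x(s)$ whose first coordinate is $a$, with $m=n-1$, $m'=n$ and $\Delta=n(\bar x'-\bar x)$.

By continuity and Lemma 4, the homogeneous policy is optimal at the smaller budget too. The set of budgets at which it is optimal is also closed in $(0,n)$, by continuity of $L$. This gives $\lambda^\star(n)$.

(b) By Lemma 5(ii) and Theorem 2, there are at most two privileged MUs. If there is at most one, Lemma 6 applies. So suppose that $x_1\le x_2=y<b$.

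If $r(y)\ge Q(y)$, then Lemmas 5(iii) and 1(iv) give $\Phi_{\boldsymbol x}(b)/b>\Phi_{\boldsymbol x}(y)/y$, contrary to Lemma 1(ii). Hence $r(y)<Q(y)$. Lemma 1(iii) then rules out $x_1=y$. The equation $\Phi_{\boldsymbol x}(x_1)/x_1=\Phi_{\boldsymbol x}(y)/y$ reduces to $U(x_1,y)=0$.

To see that this zero is unique, note that $\partial_aU(a,y)=q(a)\big(\chi(a)^2-y\big)$, where $\chi=\varphi\sqrt Q$. Using $q=\varphi^{-2}$, we find
$$\chi''=\varphi''\sqrt Q-\frac{q}{4\varphi Q^{3/2}}<0.$$
Moreover $\chi(y)^2>y$, because $r(y)<Q(y)$. So $\partial_aU(\cdot,y)$ has at most one zero in $(0,y)$. Since $U(y,y)=0$, Rolle's theorem allows at most one zero of $U(\cdot,y)$ in $(0,y)$. The last assertion of (b) is Theorem 2.

(c) For $n=2$, every policy that meets the budget with equality is some $\boldsymbol x(s)$. The function $V$ is strictly convex, with $V(0)=0$, and (4) says that $V'(0)\ge0$. If (4) holds, then $V>0$ on $(0,\bar s)$ and $s^\star=0$. If it fails, then $s^\star>0$, and $V$ is negative on $(0,s^\star)$ and positive afterwards. In both cases (7) completes the proof. ∎

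## V. APPLICATIONS AND DISCUSSION

Let the power gains $g_1,\dots,g_M$ of an MU along the beams be i.i.d. with unit mean. Let $\rho$ be the signal-to-noise ratio (SNR) per beam. The SINR on the first beam is
$$\gamma=\frac{g_1}{Z},\qquad Z=\frac1\rho+g_2+\dots+g_M .$$
For Rayleigh fading, this describes any set of orthonormal beams. For Nakagami and Rician fading, it is the model of [1, Section VI-B] when $M=1$. For $M\ge2$ it holds, for example, when each beam uses its own transmit antenna.

*Lemma 7:* If the gains have a log-concave density, then $f^{-1/2}$ is convex for all $M$ and $\rho$. In particular, $F$ is regular for Rician fading and for Nakagami fading with shape parameter $\mu\ge1$.

*Proof:* See Appendix B. ∎

### A. Rayleigh and Nakagami Fading Channels

Under Nakagami fading, the gains are Gamma distributed with shape $\mu$ and mean 1. Rayleigh fading is the case $\mu=1$.

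*Theorem 5:* For Nakagami fading with any $\mu>0$, and for all $M$, $\rho$, $n$ and $\lambda$, every optimal policy is $\boldsymbol x(0)$ or $\boldsymbol x(s^\star)$. The conclusion of Theorem 3(c) also holds. If $M\ge2$, the homogeneous policy is optimal for every budget if and only if $\mu\le1$.

*Proof:* See Appendix B. ∎

For single-beam Rayleigh fading, $Q(u)=\log(1-\rho\log(1-u))$. With two MUs, (4) becomes
$$(1+\tau)\log(1+\tau)\le\rho\,\frac{2-\lambda}{\lambda},\qquad\tau=\rho\log\frac2\lambda .$$
At $\lambda=0.5$, this holds up to $\rho\approx3.69$, or about 5.7 dB. This is the transition found by exhaustive search in [1, Section VI-A].

### B. Rician Fading Channels

*Theorem 6:* For Rician fading with factor $K\ge0$, Theorem 3 applies for all $M$ and $\rho$. In addition:

- (a) The homogeneous policy is optimal for every budget if and only if
$$(1-K^2)\left[\zeta^2+(M-1)\frac{1+2K}{(1+K)^2}\right]\ge\zeta,\qquad\text{where }\zeta=\frac1\rho+M-1 .$$
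For $M=1$, this reads $\rho\le1-K^2$.
- (b) If $M=1$ and $K\le1$, every optimal policy is $\boldsymbol x(0)$ or $\boldsymbol x(s^\star)$.
- (c) If $M=1$, $K>1$ and $\rho$ is large enough, then for every $n\ge3$ there is a budget at which every optimal policy has exactly two privileged MUs.

*Proof:* See Appendix B. ∎

Setting $K=0$ in part (a) recovers [1, Theorems 7 and 8]. It also shows that the condition $\rho\le1$ in the first of these is necessary.

### C. Discussion of Results

*Dependence on the SNR.* Let $M=1$, and fix $n$, $\lambda$ and any gain distribution, with quantile function $g(u)$. If the homogeneous policy is optimal at $\rho$, then it is optimal at every $\rho'<\rho$. Indeed, $dQ=dg/(\rho^{-1}+g)$. So Lemma 2 applies with $c=\bar x$, $\kappa=G_{\boldsymbol x}-G_{\boldsymbol x(0)}$ and $\omega=(\rho^{-1}+g)/(\rho'^{-1}+g)$. There is thus a single critical SNR.

*A local test does not suffice beyond two MUs.* Condition (4) is the local condition $r(\bar x)\ge Q(\bar x)$. Consider single-beam Rayleigh fading with $n=3$ and $\bar x=8/9$. We have $r(\bar x)>Q(\bar x)$ at $\rho=1$, and the reverse inequality for large $\rho$. Choose $\rho$ so that equality holds, which means $V'(0)=0$. By (8), $V''(0)=3\big(3q(\bar x)-\bar xq'(\bar x)\big)$. This is negative, because
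$$\frac{\bar xq'(\bar x)}{q(\bar x)}=8\Big(1-\frac{\rho}{1+\rho\log9}\Big)>8\Big(1-\frac1{\log 9}\Big)>3.$$
So the local condition holds, yet the homogeneous policy is not optimal.

*The fixed-budget conjecture fails for general $F$.* Take $n=2$, $\lambda=1$ and
$$q(u)=\frac2\epsilon\mathbf 1_{[0,\epsilon]}(u)+\frac3{2\epsilon}\mathbf 1_{[\frac12-\epsilon,\frac12+\epsilon]}(u)+\frac\epsilon{1-u},$$
with $\epsilon$ small. The function $V$ is linear in $q$. The last term contributes a nonnegative amount, by Theorem 1, and this amount is $O(\epsilon)$ for each fixed $s<1/2$.

The first two terms contribute at least $3s/(2\epsilon)-7s\ge0$ for $s\le\epsilon$. For $s>\epsilon$ they contribute at least $3/2-4s$, with equality when $s<1/2-\epsilon$. Hence $V\ge0$ on $[0,3/8]$, and $\int_0^sV\ge1/4-3\epsilon/2>0$ for $s\ge3/8$. By (7), the homogeneous policy is optimal. However, $V(0.45)=-0.3+O(\epsilon)<0$.

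## VI. CONCLUSIONS

For the standard fading models, the choice of $n$ feedback thresholds reduces to a scalar problem. At most one MU is privileged under Rayleigh and Nakagami fading, and at most two under Rician fading. In each case one comparison decides whether a common threshold is optimal. For arbitrary distributions, up to $n-1$ MUs may be privileged and exact optimization is NP-hard, but the optimum can be approximated efficiently.

Two points are not resolved here. In the case of two privileged MUs, we have not shown that the search over $y$ in Theorem 3(b) has only one local optimum. We have also not determined for which multi-beam Rician channels this case occurs.

## APPENDIX A
## PROOF OF LEMMA 1

(i) Continuity follows by dominated convergence, since $0\le G_{\boldsymbol x}-u^n\le n(1-u)$ and $\int(1-u)\,dQ=\mathsf E\log(1+\gamma)$. By Fubini's theorem, raising $x_i$ from $y$ to $z$ increases $L$ by

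$$\int_y^z\int_0^v\prod_{j\ne i}\max(x_j,u)\,dQ(u)\,dv. \tag{9}$$

This gives the formula for $\partial_iL$, which is continuous on $(0,1)^n$.

(ii) Compactness gives existence. By (9), $L$ is strictly increasing in each coordinate, so the budget is met with equality.

Suppose that $x_i=0$. Then some $x_j>0$. Raising $x_i$ by $\delta$ costs at most $\delta Q(\delta)=o(\delta)$. Lowering $x_j$ by a small $\delta$ saves at least $\delta\int_0^{x_j/2}u^{n-1}dQ$. This contradicts optimality.

Suppose that $x_j=1$. Then some $x_i<1$. Lowering $x_j$ by $\delta$ saves at least $\delta\int_0^{1-\delta}u^{n-1}dQ$, and this integral diverges as $\delta\to0$. Raising $x_i$ by $\delta$ costs only $O(\delta)$, which again contradicts optimality.

So $\boldsymbol x$ is interior, and the Lagrange condition gives $\nu$.

(iii) Replace the two coordinates by $y-s$ and $y+s$. Let $W(u)$ be the product of $\max(x_l,u)$ over the other coordinates. By (9), the derivative of $L$ in $s$ is
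$$\int_{y-s}^{y+s}uW\,dQ-2s\int_0^{y-s}W\,dQ=2s\Big(yW(y)Q'(y)-\int_0^yW\,dQ\Big)+o(s).$$
Optimality forces the bracket to be nonnegative. Multiplying it by $y^2$ gives the claim.

(iv) Let $c\le y<z<1$. Since $G_{\boldsymbol x}$ is nondecreasing,
$$\Phi_{\boldsymbol x}(z)-\Phi_{\boldsymbol x}(y)\ge G_{\boldsymbol x}(y)\big(Q(z)-Q(y)\big)\ge G_{\boldsymbol x}(y)Q(y)\frac{z-y}y\ge\Phi_{\boldsymbol x}(y)\frac{z-y}y .$$
The middle inequality is strict in the strictly increasing case. By (i), the larger of two coordinates in $[c,1)$ has at least as large a partial derivative, so moving them together does not increase $L$. Averaging is a finite sequence of such moves. ∎

## APPENDIX B
## PROOFS FOR THE FADING MODELS

We use two published results. First, convolutions of log-concave densities are log-concave, and so are their distribution functions [13]. Second, if $P\ge0$ on $\mathbb R^2$ and $P^{-1/3}$ is convex, with value $+\infty$ where $P=0$, then $\gamma\mapsto\big(\int P(\gamma,t)\,dt\big)^{-1/2}$ is convex [11], [12].

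### A. Proof of Lemma 7

For $M=1$, the density $f$ is log-concave, so $f^{-1/2}$ is convex. For $M\ge2$, the pair $(g_1,Z)$ has a density $e^{-\Psi}$ with $\Psi$ convex. Substituting $z=1/t$,
$$f(\gamma)=\int_0^\infty z\,e^{-\Psi(\gamma z,z)}\,dz=\int_0^\infty t^{-3}e^{-\Psi(\gamma/t,1/t)}\,dt .$$
The last integrand, raised to the power $-1/3$, is $t\,e^{\Psi(\gamma/t,1/t)/3}$. This is the perspective of the convex function $e^{\Psi/3}$, so it is jointly convex in $(\gamma,t)$ for $t>0$. Hence $f^{-1/2}$ is convex.

The Gamma density is log-concave for $\mu\ge1$. The Rician gain has density
$$f_g(y)=(1+K)e^{-K-(1+K)y}I_0\big(2\sqrt{K(1+K)y}\big).$$
This is log-concave because $I_0(2\sqrt z)=\prod_i(1+4z/j_i^2)$, where the $j_i$ are the positive zeros of the Bessel function $J_0$. In both models, $f(\gamma)=\mathsf E[Zf_g(\gamma Z)]$ is positive and smooth on $(0,\infty)$, by differentiation under the expectation. ∎

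### B. Proof of Theorem 5

Write

$$r=\frac{\gamma}{1+\gamma}\cdot\frac{F(\gamma)}{\gamma f(\gamma)}. \tag{10}$$

If $\log\gamma$ has a log-concave density, the second factor is nondecreasing. Then $r$ is strictly increasing, which is (3) with $k=1$.

The density of $\log g_1$ is proportional to $\exp(\mu v-\mu e^v)$, and so is log-concave. For $M\ge2$, put $\sigma=(M-1)\mu$. The density of $\log Z$ is proportional to $(e^v-1/\rho)^{\sigma-1}\exp(v-\mu e^v)$ on $\{e^v>1/\rho\}$, which is log-concave if $\sigma\ge1$. Thus (3) holds with $k=1$ whenever $M=1$ or $\mu\ge1$.

*Case $\mu\ge1$.* Lemma 7 and Theorem 3 give the first two assertions. If $\mu>1$, then $F(\gamma)/\log(1+\gamma)\to0$ as $\gamma\to0$, so Theorem 1(a) fails.

*Case $M\ge2$, $\mu\le1$.* Put $c=\mu/\rho$, and let $S$ be Gamma distributed with shape $\sigma$ and scale 1. Then $f(\gamma)$ is proportional to $\gamma^{\mu-1}\mathsf E\big[(c+S)^\mu e^{-\gamma(c+S)}\big]$. Rescaling $S$ by $1+\gamma$ gives
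$$(1+\gamma)f(\gamma)\ \propto\ \Big(\frac\gamma{1+\gamma}\Big)^{\mu-1}(1+\gamma)^{\mu-\sigma}\,e^{-c\gamma}\,\mathsf E\Big[\Big(c+\frac S{1+\gamma}\Big)^\mu\Big].$$
Every factor is nonincreasing, and $e^{-c\gamma}$ is strictly decreasing. So $q$ and $r$ are strictly increasing, $r>Q$, and $V>0$ on $(0,\bar s)$. By Theorem 2 and (7), $\boldsymbol x(0)$ is the unique optimum at every budget, and all the assertions follow.

*Case $M=1$, $\mu<1$.* By Theorem 2, every optimum is some $\boldsymbol x(s)$. The function $\eta$ in (6), whose formulas do not use regularity, is
$$\eta=\mu-\frac{1-\mu}\gamma-\frac{\mu(1+\gamma)}\rho .$$
It is strictly concave in $\gamma$ and tends to $-\infty$ at both ends of $(0,\infty)$. If $\eta\le0$ everywhere, then $q$ is strictly increasing, and we conclude as in the previous case.

Otherwise, there are $0<u_1<u_2<1$ such that $q'<0$ on $(u_1,u_2)$ and $q'>0$ outside $[u_1,u_2]$. On $(u_2,1)$, $\eta$ is decreasing, so (6) gives $\varphi''<0$ there. Let $a$ and $b$ be as in Lemma 6, with $a<b$.

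- If $a\le u_1$, then $r(a)\ge Q(a)$. Since $r$ is strictly increasing, $V=\int_a^b\big(r(u)-Q(a)\big)du>0$.
- If $u_1<a\le u_2$, then $q'(a)\le0$ and $r'(b)\ge0$. So $V''>0$, by (8).
- If $a>u_2$, then $q'>0$ and Lemma 5(i) hold on $[a,1)$. So the estimates of $V''$ and $V'''$ in Lemma 6 apply unchanged.

Thus, on the initial range of $s$ where $a>u_1$, the function $V$ has the convexity properties established in Lemma 6. Beyond that range it is positive. The remaining steps in the proofs of Lemma 6 and Theorem 3(c) therefore apply. ∎

### C. Proof of Theorem 6

(a) The function $q$ is convex and continuously differentiable up to $0$. So $Q(u)/u$ is nondecreasing if and only if $q'(0)\ge0$. By (6), this means $f(0)+f'(0)\le0$. Now
$$f(0)=f_g(0)\,\mathsf E Z,\qquad f'(0)=f_g'(0)\,\mathsf EZ^2,\qquad f_g'(0)=(K^2-1)f_g(0).$$
The condition becomes $(1-K^2)\mathsf EZ^2\ge\mathsf EZ$. Substitute $\operatorname{Var}g_1=(1+2K)/(1+K)^2$, and apply Theorem 1.

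(b) Put $z=(1+K)\gamma/\rho$ and $S_j=\sum_{i<j}K^i/i!$. The series for $I_0$ gives
$$F(\gamma)=e^{-K-z}\sum_{j\ge1}S_j\frac{z^j}{j!},\qquad\gamma f(\gamma)=e^{-K-z}\sum_{j\ge1}c_jS_j\frac{z^j}{j!},\qquad c_j=\frac{jK^{j-1}}{(j-1)!\,S_j}.$$
For $K\le1$, we have $c_2=2K/(1+K)\le1=c_1$. For $j\ge2$, we have $c_{j+1}\le(j+1)Kj^{-2}c_j\le c_j$.

The ratio $\gamma f/F$ is a weighted mean of this nonincreasing sequence, with weights proportional to $S_jz^j/j!$. Its derivative in $\log z$ is the covariance of $c_j$ and $j$ under these weights, which is nonpositive. By (10), condition (3) holds with $k=1$, and Theorem 3(b) applies.

(c) Let $F_g$ be the distribution function of the gain, and let $y=F_g^{-1}(u)$. By (10),
$$r(u)=\frac{\rho y}{1+\rho y}\,r_\infty(u),\qquad r_\infty(u)=\frac{F_g(y)}{yf_g(y)}=1-\tfrac12(K^2-1)y+O(y^2).$$
The last expression is analytic in $y$ near $0$. Since $K>1$, $r_\infty$ is strictly decreasing on some interval $(0,\delta]$ with $\delta<1$. Hence $\int_0^br_\infty-b\,r_\infty(b)$ has a positive minimum over $b\in[\delta/2,\delta]$.

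Now $r\le r_\infty$, and $r\to r_\infty$ in $L^1(0,\delta)$ as $\rho\to\infty$. So for large $\rho$, we have $b\,r(b)<\int_0^br$ throughout $[\delta/2,\delta]$. Choose $\bar x=\delta/2$. Then (5) with $k=2$ cannot hold for any $n\ge3$, so at least two MUs are privileged. By Theorem 3(b), exactly two are. ∎

## APPENDIX C
## PROOF OF THEOREM 4

In terms of the feedback probabilities $p_i=1-x_i$ and the variable $v=1-u$, the integrand of (1) is
$$J(\boldsymbol p,v)=1-\prod_i\big(1-\min(p_i,v)\big).$$

### A. Approximation

For $z_i\in[0,1]$, the map $c\mapsto1-\prod_i(1-cz_i)$ is concave on $[0,1]$ and vanishes at $0$. Since $\min(cp_i,v)\ge c\min(p_i,v)$, it follows that $J((1-\epsilon)\boldsymbol p,v)\ge(1-\epsilon)J(\boldsymbol p,v)$.

Put $N=\lceil n/\epsilon\rceil$ and $\delta=\lambda/N$. Take an optimal $\boldsymbol p$, scale it by $1-\epsilon$, and round each coordinate up to a positive multiple of $\delta$, capping it at 1. This uses at most $N$ units of size $\delta$ and keeps at least $1-\epsilon$ of the optimal rate. So it suffices to optimize over this grid.

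Order the coordinates as $x_1\le\dots\le x_n$, and let $A_j=\int_0^{x_j}\prod_{i\le j}\max(x_i,u)\,dQ$. Then
$$A_1=x_1Q(x_1),\qquad A_{j+1}=x_{j+1}\Big(A_j+\int_{x_j}^{x_{j+1}}u^j\,dQ\Big),\qquad L=A_n-\int_0^{x_n}u^n\,dQ .$$
The recursion is monotone in $A_j$. A dynamic program therefore needs to store only the least $A_j$ for each triple consisting of $j$, $x_j$ and the number of units used. There are $O(nN^2)$ such triples, each with at most $N$ successors. ∎

### B. Hardness

Consider the following problem. Given $n$ in unary and positive integers $w_1<\dots<w_N\le T$, decide whether $T$ is a sum of at most $n$ of the $w_j$, with repetition allowed. It is NP-hard, by reduction from exact cover by 3-sets [14] on $3n$ points. Encode each set, and the ground set, by its indicator vector in base $n+1$, so that no carries occur.

Put
$$\epsilon=\frac1{16n(T+1)^3},\qquad\lambda=\epsilon T,\qquad\theta=\epsilon(T+1).$$
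Take the nodes $t_0=0$, $t_j=\epsilon w_j$ and $t_{N+1}=\theta$. Let $\xi$ be the piecewise linear interpolant of $\theta p-p^2/2$ at these nodes. It is concave and increasing, with slope at most $\theta$. So $\xi(p)=\int\min(p,v)\,d\pi(v)$ for a positive measure $\pi$ on $\{t_1,\dots,t_{N+1}\}$ of mass at most $\theta$.

Consider the objective $\tilde R(\boldsymbol p)=J(\boldsymbol p,1)+\int J(\boldsymbol p,v)\,d\pi(v)$. By monotonicity, we may assume that $\sum_ip_i=\lambda$. The Bonferroni inequalities give
$$\Big|\tilde R(\boldsymbol p)-C+\sum_id(p_i)\Big|\le\frac{\lambda^3}6+\frac{\theta\lambda^2}2\le\theta^3=\frac{\epsilon^2}{16n}.$$
Here $C=\lambda-\lambda^2/2+\theta\lambda$, and $d(p)=\frac12(p-t_j)(t_{j+1}-p)$ on $[t_j,t_{j+1}]$.

In a positive instance, all the $p_i$ can be placed at nodes, so $\max\tilde R\ge C-\epsilon^2/(16n)$. In a negative instance, some $p_i$ is at distance at least $\epsilon/n$ from every node, since otherwise the nearest nodes would sum to $\epsilon T$. Then $d(p_i)\ge\epsilon^2/(4n)$, so $\max\tilde R\le C-3\epsilon^2/(16n)$.

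Finally, put $\epsilon'=\epsilon^2/(100n^2)$. Spread each atom, including the unit atom at $v=1$, uniformly over the interval of length $\epsilon'$ to its left, and add $\epsilon'$ times Lebesgue measure. Under $u=1-v$, the result is $dQ$ for a strictly increasing piecewise linear $Q$ with polynomially many bits.

Since $J$ is bounded by 1 and is $n$-Lipschitz in $v$, the objective changes by at most $(2n+1)\epsilon'<\epsilon^2/(16n)$. With $M=1$, comparing the optimal rate with $C-\epsilon^2/(8n)$ therefore decides the instance. ∎
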